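\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ac}{\mathbf{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\title{Necessary and Sufficient Conditions for Optimal Rates\\ in the Quantum Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n$-fold convolution $\rho^{\boxplus n}$ of a centered $m$-mode bosonic state converges to the Gaussian state $\rho_G$ with the same covariance matrix. The optimal rates are $n^{-1/2}$ in trace distance and $n^{-1}$ in relative entropy. They are known under finite moments of order $3$ and $4+\delta$, respectively, with $\delta=0$ allowed for one mode. We determine exactly which finite-energy states attain these rates. In particular, $D(\rho^{\boxplus n}\|\rho_G)=\cO(1/n)$ if and only if the probability of finding more than $x$ photons in $\rho$ is $\cO(x^{-2}\log x)$, which is weaker than a finite fourth moment. The same condition characterizes the rate $\cO(1/n)$ for the SLD Fisher information distance. We also compute the limit of $nD(\rho^{\boxplus n}\|\rho_G)$, and we prove Berry--Esseen inequalities in trace distance and relative entropy that hold for every $n$ and are polynomial in the number of modes.
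\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $Y_n=(X_1+\cdots+X_n)/\sqrt n$ be a normalized sum of i.i.d.\ real random variables with mean zero and variance one, and let $Z$ be standard normal. The Berry--Esseen theorem bounds the distance between their distribution functions by $C\,\E|X_1|^3/\sqrt n$. This inequality holds for all $n$, but a third moment is not necessary for the rate. The exact condition was found by Ibragimov~\cite{Ibr}.

For relative entropy, convergence was proved by Barron~\cite{Barron}, and the rate $\cO(1/n)$ was obtained under a Poincar\'e inequality in~\cite{ABBN,JB}. Bobkov, Chistyakov and G\"otze~\cite{BCG} then showed that $nD(Y_n\|Z)\to(\E X_1^3)^2/12$ if the fourth moment and the entropy are finite. They also gave upper bounds and nearly matching examples for heavier tails, and they treated Fisher information in~\cite{BCGF}. We are not aware of an entropic counterpart of Ibragimov's criterion.

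\subsection{Quantum CLT}

For bosonic systems, the normalized sum is replaced by the state $\rho^{\boxplus n}$ obtained by mixing $n$ copies of $\rho$ on beam splitters. Cushen and Hudson~\cite{CH} proved the central limit theorem (CLT) $\rho^{\boxplus n}\to\rho_G$ for centered states of finite energy. The first rates are due to Becker, Datta, Lami and Rouz\'e~\cite{BDLR}. An extension of the CLT to channels appears in~\cite{MLW}.

Beigi and Mehrabi~\cite{BM} reached the optimal rates. They proved $\|\rho^{\boxplus n}-\rho_G\|_1=\cO(n^{-1/2})$ under a moment of order $\max\{3,2m\}$, and $D(\rho^{\boxplus n}\|\rho_G)=\cO(1/n)$ under a quantum Poincar\'e inequality. Their route to the second bound passes through the symmetric logarithmic derivative (SLD) Fisher information distance $J$, and they asked whether $J(\rho^{\boxplus n})=\cO(1/n)$ holds under weaker assumptions.

The strongest results we know of are those of Beigi, Goodarzi and Mehrabi~\cite{BGM}. There, a third moment suffices for trace distance. For relative entropy, a moment of order $4$ suffices if $m=1$, and one of order $4+\delta$ suffices if $m>1$. Examples show that the orders $3$ and $4$ cannot be lowered by any fixed amount. These bounds are asymptotic in $n$ for a fixed state, and they neither identify the constants nor say which states attain the rates.

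\subsection{Main results}

Let $H$ be the total photon number, and put
\[
M_\kappa=\tr\big(\rho(H+m)^{\kappa/2}\big),\qquad F_\rho(x)=\tr\big(\rho\,\one_{H>x}\big).
\]
Our main result (Theorem~\ref{thm:iff}) says that for every centered state of finite energy,
\begin{equation}\label{eq:main}
D(\rho^{\boxplus n}\|\rho_G)=\cO\Big(\frac1n\Big)\quad\Longleftrightarrow\quad F_\rho(x)=\cO\Big(\frac{\log x}{x^2}\Big).
\end{equation}
A finite fourth moment gives $F_\rho(x)=o(x^{-2})$. Thus~\eqref{eq:main} removes the $\delta$ from~\cite{BGM}, and it is new even for one mode. The theorem also characterizes each rate $n^{-\alpha}$ with $0<\alpha<1$. When $F_\rho(x)=o(x^{-2}\log x)$, it gives the limit of $nD(\rho^{\boxplus n}\|\rho_G)$ in closed form.

Theorem~\ref{thm:fisher} shows that the condition in~\eqref{eq:main} is also equivalent to $J(\rho^{\boxplus n})=\cO(1/n)$, which answers the question of~\cite{BM}. Theorem~\ref{thm:traceiff} gives the exact condition for the rate $n^{-1/2}$ in trace distance.

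We also prove two inequalities valid for all $n$ and $m$ (Theorems~\ref{thm:trace} and~\ref{thm:BE}):
\begin{equation}\label{eq:BEs}
\|\rho^{\boxplus n}-\rho_G\|_1\le\frac{70\,\|\boldsymbol\gamma\|^{3/2}M_3}{\sqrt n},\qquad D(\rho^{\boxplus n}\|\rho_G)\le\frac{C\,m^2M_4}{n}.
\end{equation}
Here $\boldsymbol\gamma$ is the covariance matrix. In the second bound $\rho$ is in Williamson's form, and $C$ depends only on the smallest and largest mean photon numbers of the modes.

The proofs in~\cite{BM,BGM} pass to weighted Hilbert--Schmidt norms. We prove the trace distance and entropy bounds directly in trace norm. After Gaussian noise of variance $1/n$ is added to $\rho^{\boxplus n}$, any one copy of $\rho$ acts exactly as a classical random displacement, distributed as its heterodyne outcome. The other copies make the state smooth under displacements, so the noise can be removed at little cost. This makes Lindeberg's replacement method~\cite{Lin} and Bergstr\"om's expansion~\cite{Berg} available. The first terms of the expansion are signed mixtures of coherent states, which we control by Gaussian hypercontractivity.

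Several ingredients come from earlier work. Classical representations of quantum convolutions and entropy continuity bounds were used for the quantum CLT in~\cite{BDLR}. The role of the scale $\sqrt{n\log n}$ in the entropic CLT is visible in~\cite{BCG}. Distributing derivatives among the factors of a convolution is a classical device, used for instance in~\cite{BCGF}.

\paragraph{Layout of the paper.} Section~\ref{sec:prelim} sets up notation and basic estimates. Sections~\ref{sec:trace}, \ref{sec:entropy} and~\ref{sec:fisher} treat trace distance, relative entropy and Fisher information, in that order. Section~\ref{sec:final} lists open questions, and two computations are placed in the appendices.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of~\cite{BM} and refer to~\cite{Ser} for background. The annihilation operators are $\ac_1,\dots,\ac_m$, and $H=\sum_j\ac_j^\dagger\ac_j$. The covariance matrix $\boldsymbol\gamma$ is normalized to be the identity for the vacuum, so its operator norm is at least $1$. Logarithms are natural. Throughout, $\rho$ is centered, $M_2<\infty$, and
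\[
\sigma:=\rho^{\boxplus n},\qquad \tau:=\rho_G.
\]
We identify $\mathbb C^m$ with $\mathbb R^{2m}$ and write $|\cdot|$ for the Euclidean norm of vectors and tensors.

\subsection{Displacement operators and convolution}

Let $D_z=\exp\sum_j(z_j\ac_j^\dagger-\bar z_j\ac_j)$. A trace class operator $T$ is determined by $\chi_T(z)=\tr(TD_z)$, and Plancherel's identity reads $\|T\|_2^2=\pi^{-m}\int|\chi_T|^2$. The symmetric convolution of states is given by
\[
\chi_{\omega_1\boxplus\cdots\boxplus\omega_n}(z)=\prod_{i=1}^n\chi_{\omega_i}(z/\sqrt n).
\]
For a finite signed measure $\mu$ on $\mathbb C^m$ define
\[
\mu*T=\int D_hTD_h^\dagger\,\dd\mu(h),\qquad \widehat\mu(z)=\int e^{z^\top\bar h-\bar z^\top h}\,\dd\mu(h).
\]
Then $\chi_{\mu*T}=\widehat\mu\,\chi_T$ and $\|\mu*T\|_1\le|\mu|(\mathbb C^m)\|T\|_1$. For an integrable function $f$ we write $\Gamma(f)=\int f(y)\proj y\,\dd y$, where $\ket y=D_y\ket0$. The map $\Gamma$ is positive, $\|\Gamma(f)\|_1\le\int|f|$, and $\mu*\Gamma(f)=\Gamma(\mu*f)$.

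\subsection{Gaussian states}

A Gaussian unitary that commutes with convolution brings $\rho$ to Williamson's form. In this form $\tau$ is a product of thermal states with mean photon numbers $N_j=\tr(\rho\,\ac_j^\dagger\ac_j)$. If $N_j=0$, then mode $j$ of $\rho$ is in the vacuum and can be discarded. Neither step changes the distances we study. We say that $\rho$ is in \emph{standard form} if it is in Williamson's form and all $N_j>0$. In that case
\[
\tau\propto e^{-H_\beta},\qquad H_\beta=\sum_j\beta_j\ac_j^\dagger\ac_j,\qquad \beta_j=\log(1+1/N_j).
\]
Moreover $\tau=\Gamma(g)$ for the Gaussian density $g(y)=\prod_j(\pi N_j)^{-1}e^{-|y_j|^2/N_j}$.

\subsection{Heterodyne outcomes and moments}

Let $\xi$ be the outcome of heterodyne detection on $\rho$, that is, a random vector with density $\pi^{-m}\langle y|\rho|y\rangle$. Its law satisfies
\begin{equation}\label{eq:het}
\widehat{\mathrm{Law}(\xi)}(z)=\chi_\rho(z)\,e^{-|z|^2/2}.
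\end{equation}
Let $\zeta$ be the outcome for $\tau$. It is a centered Gaussian vector with the covariance of $\xi$. By~\eqref{eq:het}, the outcome for $\sigma$ is distributed as $S_n=(\xi_1+\cdots+\xi_n)/\sqrt n$, where the $\xi_i$ are independent copies of $\xi$.

\begin{lemma}\label{lem:tails}
\begin{enumerate}
\item[(i)] $\E|\xi|^2=M_2$, $\ \E|\xi|^3+\E|\zeta|^3\le(\sqrt2+\sqrt3)M_3$, and $\E|\xi|^4+\E|\zeta|^4\le5M_4$.
\item[(ii)] $\tr\big(\rho(H+m)\one_{H>x}\big)\le2\,\E\big[|\xi|^2;\,|\xi|^2>x/2\big]$.
\item[(iii)] Let $f(x)=x^{-p}(\log x)^q$ with $p>0$ and $q\ge0$. Then $F_\rho(x)=\cO(f(x))$ if and only if $\PP(|\xi|^2>x)=\cO(f(x))$. This property is unchanged by passing to standard form. The same holds with $o$ in place of $\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measurement of $|\xi|^2$ is diagonal in the Fock basis. On a Fock state with $k$ photons in total, its outcome is a Gamma variable $G$ of shape $\ell=k+m$, so $\E G=\ell$ and $\E G^2=\ell(\ell+1)\le2\ell^2$. Part (i) follows from this, the Gaussian bound $\E|\zeta|^4\le3M_2^2$, and the Cauchy--Schwarz and Jensen inequalities. Part (ii) follows from $\E[G;G>x/2]\ge\ell/2$ for $\ell>x$.

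We have $\PP(G>\ell/2)\ge1/2$ for $\ell\ge8$, and $\PP(G>4x)\le2^\ell e^{-2x}$. Hence, for $x\ge8$,
\[
\PP(|\xi|^2>x/2)\ge\tfrac12F_\rho(x),\qquad \PP(|\xi|^2>4x)\le F_\rho(x)+2^{x+m}e^{-2x}.
\]
This proves the equivalence in (iii). By~\eqref{eq:het}, each real linear functional of $\xi$ is distributed as a quadrature of $\rho$ plus an independent Gaussian. So the tail bound holds if and only if it holds for the square of every quadrature. The latter property is invariant under symplectic transformations and under removal of vacuum modes.
\end{proof}

\subsection{Derivatives of quantum states}

Let $\partial_hT$ be the trace norm derivative of $x\mapsto D_{xh}TD_{xh}^\dagger$ at $x=0$. Put $|T|_0=\|T\|_1$ and
\[
|T|_k=\sup_{|h_1|=\dots=|h_k|=1}\|\partial_{h_1}\cdots\partial_{h_k}T\|_1,\qquad \|T\|_{(k)}=\max_{0\le i\le k}|T|_i.
\]
Convolutions have bounded derivatives of high order, even if their factors have only two moments.

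\begin{lemma}\label{lem:smooth}
Let $\omega=\omega_1\boxplus\cdots\boxplus\omega_n$, where the $\omega_i$ are centered states whose covariance matrices have norm at most $\nu$. Then $|\omega|_k\le(8k\nu)^{k/2}$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
Let $\omega'$ be a centered state whose covariance matrix has norm at most $\nu$, and write $D_{xh}=e^{xG_h}$. Then $\|G_h\sqrt{\omega'}\|_2^2\le\nu|h|^2$. Hence $x\mapsto D_{xh}\sqrt{\omega'}$ is continuously differentiable in Hilbert--Schmidt norm, and $\|\partial_h\omega'\|_1\le2\sqrt\nu\,|h|$.

Divide the $n$ factors into $k$ groups of sizes $w_in$ with $w_i\ge1/(2k)$. Let $\omega_i'$ be the convolution of the $i$-th group. Then $\omega=\mathcal C(\omega_1'\otimes\cdots\otimes\omega_k')$, where $\mathcal C$ is the beam splitter channel with $\chi_{\mathcal C(T_1\otimes\cdots\otimes T_k)}(z)=\prod_i\chi_{T_i}(\sqrt{w_i}z)$. Displacing the output by $h$ is the same as displacing the $i$-th input by $h/\sqrt{w_i}$. Therefore
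\[
\partial_{h_1}\cdots\partial_{h_k}\omega=\mathcal C\Big(\bigotimes_{i=1}^kw_i^{-1/2}\,\partial_{h_i}\omega_i'\Big).
\]
The claim follows because $\mathcal C$ contracts the trace norm.
\end{proof}

A centered Gaussian state equals its own $n$-fold convolution, so it satisfies this bound for every $k$.

\section{Convergence rate for trace distance}\label{sec:trace}

\begin{theorem}\label{thm:trace}
For every centered $m$-mode state $\rho$ and every $n\ge1$,
\[
\|\rho^{\boxplus n}-\rho_G\|_1\le70\,\|\boldsymbol\gamma\|^{3/2}M_3/\sqrt n.
\]
\end{theorem}

\begin{theorem}\label{thm:traceiff}
Let $\rho$ be centered with $M_2<\infty$. Then $\|\rho^{\boxplus n}-\rho_G\|_1=\cO(n^{-1/2})$ if and only if
\begin{equation}\label{eq:Ibr}
F_\rho(x)=\cO(x^{-3/2})\qquad\text{and}\qquad\sup_{x>0}\big|\E\big[\xi^{\otimes3};\,|\xi|\le x\big]\big|<\infty.
\end{equation}
\end{theorem}

For example, the state $\sum_{k\ge1}p_k\proj k$ with $p_k\propto k^{-5/2}$ satisfies~\eqref{eq:Ibr} and has $M_3=\infty$.

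The following objects are used in the rest of the paper:
\begin{gather*}
\varphi(z)=\chi_\rho(z/\sqrt n),\qquad\psi(z)=\chi_\tau(z/\sqrt n),\qquad
\lambda=n\big(\mathrm{Law}(\xi/\sqrt n)-\mathrm{Law}(\zeta/\sqrt n)\big),\\
\eps=\sqrt{m/n}+\int\min\{|h|^2,|h|^3\}\,\dd|\lambda|(h).
\end{gather*}
The moments of $\lambda$ of orders $0$, $1$ and $2$ vanish. The second-order Taylor polynomial of $h\mapsto D_hTD_h^\dagger$ approximates it with error at most $\min\{|h|^2|T|_2,\,|h|^3|T|_3/6\}$. Applying this to $T$ and to its derivatives gives
\begin{equation}\label{eq:taylor}
\|\lambda*T\|_1\le\frac{|T|_3}6\int|h|^3\,\dd|\lambda|,\qquad\|\lambda*T\|_{(k)}\le\eps\,\|T\|_{(k+3)}.
\end{equation}

Let $\cN_k$ be the channel that multiplies characteristic functions by $e^{-k|z|^2/n}$. It displaces by a centered Gaussian vector of mean squared norm $km/n$. Taylor's formula gives
\begin{equation}\label{eq:noise}
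\|T-\cN_1T\|_1\le\sqrt{m/n}\;|T|_1,\qquad\|T-\cN_3T\|_{(k)}\le\tfrac32\eps^2\|T\|_{(k+2)}.
\end{equation}
By~\eqref{eq:het} we have $\widehat\lambda=n(\varphi-\psi)e^{-|z|^2/2n}$. Since the vacuum has characteristic function $e^{-|z|^2/2}$, we obtain the basic identity
\begin{equation}\label{eq:key}
e^{-k|z|^2/n}(\varphi-\psi)^k\varphi^i\psi^j=n^{-k}\,\widehat\lambda^{\,k}\,\chi_{\omega_{ijk}}\qquad(i+j+k=n).
\end{equation}
Here $\omega_{ijk}$ is the convolution of $i$ copies of $\rho$, $j$ copies of $\tau$ and $k$ vacua. Lemma~\ref{lem:smooth} applies to it with $\nu=\|\boldsymbol\gamma\|$.

\subsection{Proof of Theorem~\ref{thm:trace}}

The bound is trivial for $n<3$, so let $n\ge3$. From $\varphi^n-\psi^n=(\varphi-\psi)\sum_{i+j=n-1}\varphi^i\psi^j$ and~\eqref{eq:key} we get
\begin{equation}\label{eq:lind}
\cN_1(\sigma-\tau)=\frac1n\sum_{i+j=n-1}\lambda*\omega_{ij1}.
\end{equation}
By~\eqref{eq:taylor}, \eqref{eq:noise} and Lemmas~\ref{lem:tails} and~\ref{lem:smooth},
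\[
\|\sigma-\tau\|_1\le\frac{(24\nu)^{3/2}}6\cdot\frac{(\sqrt2+\sqrt3)M_3}{\sqrt n}+2\sqrt{\frac{8\nu m}n}.
\]
Since $\nu\ge1$ and $M_3\ge\sqrt m$, the right side is at most $(62+6)\nu^{3/2}M_3/\sqrt n$.\qed

\subsection{Proof of Theorem~\ref{thm:traceiff}}

Assume~\eqref{eq:Ibr}, so that $\PP(|\xi|>x)=\cO(x^{-3})$ by Lemma~\ref{lem:tails}. In~\eqref{eq:lind}, expand to third order for $|h|\le1$ and to second order for $|h|>1$. With a constant $C$ depending on $m$ and $\nu$, we find for $n\ge4$ that
\[
\|\lambda*\omega_{ij1}\|_1\le C\Big(\int\min\{|h|^2,|h|^4\}\,\dd|\lambda|+\Big|\int_{|h|\le1}h^{\otimes3}\,\dd\lambda\Big|\Big).
\]
The first term is $\cO(n^{-1/2})$ by the tail bound. The second equals $n^{-1/2}|\E[\xi^{\otimes3};|\xi|\le\sqrt n]|$, because $\zeta$ is symmetric. Together with~\eqref{eq:noise}, this proves sufficiency.

For necessity we use Ibragimov's theorem~\cite{Ibr}, \cite[Theorem 3.4.1]{IL}. Let $X$ be a centered real variable with finite nonzero variance. The theorem says that the Kolmogorov distance in the CLT for $X$ is $\cO(n^{-1/2})$ if and only if $\E[X^2;|X|>x]=\cO(1/x)$ and $\E[X^3;|X|\le x]=\cO(1)$.

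If $\|\sigma-\tau\|_1=\cO(n^{-1/2})$, then the total variation distance between $S_n$ and $\zeta$ is $\cO(n^{-1/2})$. So Ibragimov's conditions hold for $X=\langle v,\xi\rangle$, for each unit vector $v\in\mathbb R^{2m}$. The first condition, applied to the coordinates, gives $\PP(|\xi|>x)=\cO(x^{-3})$. Replacing the event $|X|\le x$ by $|\xi|\le x$ changes the truncated third moment by at most $x^3\PP(|\xi|>x)=\cO(1)$. Polarization in $v$ now gives~\eqref{eq:Ibr}.\qed

\section{Convergence rate for relative entropy}\label{sec:entropy}

Write $N_{\min}$ and $N_{\max}$ for the extreme values of the $N_j$. Let $\Lambda(x,y)=(x-y)/(\log x-\log y)$ be the logarithmic mean, with $\Lambda(x,x)=x$.

\begin{theorem}\label{thm:BE}
Let $\rho$ be an $m$-mode state in standard form. There is a constant $C$, depending only on $N_{\min}$ and $N_{\max}$, such that for every $n\ge1$,
\[
D(\rho^{\boxplus n}\|\rho_G)\le C\,m^2M_4/n.
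\]
\end{theorem}

\begin{theorem}\label{thm:iff}
Let $\rho$ be a centered $m$-mode state with $M_2<\infty$.
\begin{enumerate}
\item[(i)] For $0<\alpha\le1$, we have $D(\rho^{\boxplus n}\|\rho_G)=\cO(n^{-\alpha})$ if and only if $F_\rho(x)=\cO\big(x^{-1-\alpha}(\log x)^\alpha\big)$.
\item[(ii)] If $\rho$ is in standard form and $F_\rho(x)=o(x^{-2}\log x)$, then
\[
\lim_{n\to\infty}nD(\rho^{\boxplus n}\|\rho_G)=K(\rho):=\frac12\sum_{|p|+|q|=3}\frac{\big|\tr\big(\rho\,(\ac^\dagger)^q\ac^p\big)\big|^2}{p!\,q!\,\Lambda\big(N^p(N+1)^q,\,(N+1)^pN^q\big)}.
\]
Here $p,q\in\mathbb Z_+^m$ are multi-indices, $|p|=\sum_jp_j$, and $N^p=\prod_jN_j^{p_j}$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:tails}(iii) we may assume from now on that $\rho$ is in standard form. The positive constants $c$ and $C$ may change from line to line. Up to the end of Subsection~\ref{sub:BE}, they depend only on $N_{\min}$ and $N_{\max}$.

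\subsection{A Bergstr\"om expansion}

For $k=1,2$, let $g_k$ be the Gaussian density obtained from $g$ by replacing $N_j$ with $N_j-k(N_j+1)/n$, and put $\tau_k=\Gamma(g_k)$. If $\eps\le c$, then $m/n\le c^2$. For small $c$, the new variances are therefore at least $N_{\min}/2$, and
\begin{equation}\label{eq:gk}
g_k/g\le\prod_j\Big(1-\frac{k(N_j+1)}{nN_j}\Big)^{-1}\le2.
\end{equation}

\begin{proposition}\label{prop:berg}
Let $c_n=(n-1)/2n$. If $\eps\le c$, then
\[
\sigma=\tau+\lambda*\tau_1+c_n\,\lambda*\lambda*\tau_2+R,\qquad\|R\|_1\le C\eps^3.
\]
\end{proposition}

\begin{proof}
We have $\chi_{\tau_k}=e^{k|z|^2/2n}\psi^{n-k}$. So the three explicit terms have characteristic functions $\binom nk(\varphi-\psi)^k\psi^{n-k}$ for $k=0,1,2$, and
\begin{equation}\label{eq:chiR}
\chi_R=\varphi^n-\sum_{k=0}^2\binom nk(\varphi-\psi)^k\psi^{n-k}=(\varphi-\psi)^3\sum_{i+j=n-3}\binom{j+2}2\varphi^i\psi^j.
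\end{equation}
The coefficients in the last sum add up to $\binom n3$. By~\eqref{eq:key},
\[
\cN_3R=n^{-3}\sum_{i+j=n-3}\binom{j+2}2\,\lambda*\lambda*\lambda*\omega_{ij3}.
\]
Three applications of~\eqref{eq:taylor}, followed by Lemma~\ref{lem:smooth}, give $\|\cN_3R\|_1\le C\eps^3$.

To remove the noise, write $R=(2\,\mathrm{id}-\cN_3)\cN_3R+(\mathrm{id}-\cN_3)^2R$. By~\eqref{eq:noise}, the last term has trace norm at most $C\eps^4\|R\|_{(4)}$. Finally,
\[
\|R\|_{(4)}\le\|\sigma\|_{(4)}+\|\tau\|_{(4)}+\eps\|\tau_1\|_{(7)}+\eps^2\|\tau_2\|_{(10)}\le C.\qedhere
\]
\end{proof}

Next we separate small displacements from large ones. Given $r\ge1$, let $\lambda_0$ be the restriction of $\lambda$ to $\{|h|\le r\}$, and let $\lambda_1=\lambda-\lambda_0$. Put $b=\sqrt{24/N_{\min}}$ and
\[
t=\int|h|^2\,\dd|\lambda_1|,\qquad\mm_i=\int h^{\otimes i}\,\dd\lambda_0,\qquad s=\sum_{i\ge0}\frac{b^i|\mm_i|}{\sqrt{i!}}.
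\]
Let $s'$ be the last sum with the term $i=3$ omitted. Note that $t\le\eps$ and $|\lambda_1|(\mathbb C^m)\le t/r^2$. The moments of $\lambda$ of order at most two vanish, so
\begin{equation}\label{eq:low}
|\mm_0|\le t/r^2,\qquad|\mm_1|\le t,\qquad|\mm_2|\le t.
\end{equation}
For $i\ge4$ and $2\le\kappa\le4$ we have $|\mm_i|\le r^i\int|h|^\kappa\dd|\lambda|$. By Cauchy--Schwarz, $\sum_i(br)^i/\sqrt{i!}\le\sqrt2e^{b^2r^2}$. Hence
\begin{equation}\label{eq:s}
s'\le Ct+\sqrt2\,e^{b^2r^2}\int|h|^\kappa\,\dd|\lambda|,\qquad s\le s'+C|\mm_3|.
\end{equation}
Define real functions $u$ and $u_*$ by
\[
gu=\lambda_0*g_1+c_n\,\lambda_0*\lambda_0*g_2,\qquad gu_*=-\tfrac16\langle\mm_3,\nabla^3\rangle g_1.
\]
Proposition~\ref{prop:berg} then reads
\begin{equation}\label{eq:decomp}
\sigma=\tau+\Gamma(gu)+\lambda_1*\tau_1+c_n\,\lambda_1*(\lambda+\lambda_0)*\tau_2+R.
\end{equation}

\begin{lemma}\label{lem:herm}
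If $\eps\le c$ and $s\le1$, then
\[
\|u\|_{L^4(g)}+\|\nabla u\|_{L^2(g)}\le Cs,\qquad\|u-u_*\|_{L^4(g)}\le C(s'+s^2).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be a compactly supported signed measure with moment tensors $\mm_i(\mu)$. Then
\[
\frac{\mu*g_k}{g_k}=\sum_{i\ge0}P_i,\qquad P_i=\frac{(-1)^i}{i!}\,\frac{\langle\mm_i(\mu),\nabla^i\rangle g_k}{g_k},
\]
and $P_i$ is a Hermite polynomial of degree $i$ for $g_k$. The real coordinates have variance at least $N_{\min}/4$ under $g_k$. The standard Hermite identities therefore give
\[
\|P_i\|_{L^2(g_k)}\le(4/N_{\min})^{i/2}\frac{|\mm_i(\mu)|}{\sqrt{i!}},\qquad\|\nabla P_i\|_{L^2(g_k)}\le C\sqrt i\,\|P_i\|_{L^2(g_k)}.
\]
Hypercontractivity~\cite[Chapter 5]{Jan} gives $\|P_i\|_{L^4(g_k)}\le3^{i/2}\|P_i\|_{L^2(g_k)}$. Consequently
\begin{equation}\label{eq:herm}
\|P_i\|_{L^4(g_k)}+\|\nabla P_i\|_{L^2(g_k)}\le C\,(b/\sqrt2)^i\,|\mm_i(\mu)|/\sqrt{i!}.
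\end{equation}
For $\mu=\lambda_0$, the right sides sum to at most $Cs$, and to at most $Cs'$ if $i=3$ is omitted. For $\mu=\lambda_0*\lambda_0$ they sum to at most $Cs^2$, because
\[
\frac{|\mm_i(\mu)|}{\sqrt{i!}}\le\frac1{\sqrt{i!}}\sum_j\binom ij|\mm_j||\mm_{i-j}|\le2^{i/2}\sum_j\frac{|\mm_j|}{\sqrt{j!}}\frac{|\mm_{i-j}|}{\sqrt{(i-j)!}}.
\]
It remains to multiply by $g_k/g$ and change the reference measure to $g$. By~\eqref{eq:gk}, this costs a constant factor. For the gradient we also use $|\nabla\log(g_k/g)|\le C|y|/n$, whose $L^4(g_k)$ norm is at most $C$.
\end{proof}

\subsection{Quadratic approximation of relative entropy}

Let $\tau(k)$ be the eigenvalue of $\tau$ on the Fock state $\ket k$. The Kubo--Mori--Bogoliubov norm of a perturbation $A$ is defined by
\[
\|A\|_\tau^2=\sum_{k,l}\frac{|\langle k|A|l\rangle|^2}{\Lambda(\tau(k),\tau(l))}.
\]
We also use the SLD norm $\|X\|_{2,T}^2=\frac12\tr\big(T(XX^\dagger+X^\dagger X)\big)$ for $T\ge0$. Comparisons like part (ii) of the next lemma are well known; see, e.g.,~\cite{GR}.

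\begin{lemma}\label{lem:quad}
Let $f\in L^2(g)$ and $A=\Gamma(gf)$.
\begin{enumerate}
\item[(i)] $\|A\|_\tau\le\|f\|_{L^2(g)}$, and $|\tr(X^\dagger A)|\le\|f\|_{L^2(g)}\|X\|_{2,\tau}$ for bounded $X$.
\item[(ii)] If $f$ is real, $\int gf=0$ and $|f|\le\theta\le1/2$, then $\tau+A$ is a state and
\[
\big|D(\tau+A\|\tau)-\tfrac12\|A\|_\tau^2\big|\le\theta\|A\|_\tau^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\tr(X^\dagger A)=\int gf\,\langle y|X^\dagger|y\rangle\,\dd y$, and $|\langle y|X^\dagger|y\rangle|$ is bounded by both $\|X^\dagger\ket y\|$ and $\|X\ket y\|$. So $|\tr(X^\dagger A)|^2$ is at most $\|f\|_{L^2(g)}^2$ times either $\tr(\tau XX^\dagger)$ or $\tr(\tau X^\dagger X)$. This gives the second claim of (i). By duality it also gives
\begin{equation}\label{eq:gns}
\sum_{k,l}\frac{|\langle k|A|l\rangle|^2}{\tau(k)}\le\|f\|_{L^2(g)}^2,
\end{equation}
and the same bound with $\tau(l)$ in the denominator. The first claim follows from $1/\Lambda(x,y)\le\frac12(1/x+1/y)$.

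For (ii), note that $-\theta\tau\le A\le\theta\tau$. In finite dimension, Taylor's formula gives
\[
\tr\big[(\tau+A)(\log(\tau+A)-\log\tau)-A\big]=\int_0^1(1-x)\|A\|_{\tau+xA}^2\,\dd x,
\]
where $\|A\|_\omega^2=\int_0^\infty\tr\big(A(\omega+y)^{-1}A(\omega+y)^{-1}\big)\dd y$. This last expression is decreasing in $\omega$ and homogeneous of degree $-1$. So the left side lies between $\|A\|_\tau^2/(2+2\theta)$ and $\|A\|_\tau^2/(2-2\theta)$. Apply this to the compressions of $\tau$ and $A$ to $\{H\le E\}$, and let $E\to\infty$. The norms converge monotonically. The left sides converge to $D(\tau+A\|\tau)$ by Lindblad's approximation lemma~\cite{Lindblad}.
\end{proof}

We will use Winter's continuity bound~\cite[Lemma 15]{Win}. Suppose that two $m$-mode states satisfy $\tr(\omega H),\tr(\omega'H)\le mE$ and $\frac12\|\omega-\omega'\|_1\le\delta\le\frac12$. Then their von Neumann entropies satisfy
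\begin{equation}\label{eq:winter}
|S(\omega)-S(\omega')|\le2\delta m\big(1+\log(1+E/\delta)\big)+h_2(\delta),
\end{equation}
where $h_2$ is the binary entropy. Here we have bounded the entropy of a thermal mode with mean photon number $x$ by $1+\log(1+x)$.

\begin{proposition}\label{prop:ent}
Let $r\ge1$ and $0<\theta\le1/2$, and suppose that $\eps^3+t/r^2+s^3/\theta^2\le\eta\le c$. Then there is a real function $f$ with
\[
\|f\|_{L^2(g)}\le Cs,\qquad\|f-u\|_{L^2(g)}\le C(t+s^2/\theta),
\]
such that $A=\Gamma(gf)$ satisfies
\[
\big|D(\sigma\|\tau)-\tfrac12\|A\|_\tau^2\big|\le\theta\|A\|_\tau^2+Cm\big(t+\eta\log(1/\eta)\big).
\]
\end{proposition}

\begin{proof}
Let $\tilde u$ be $u$ clipped to $[-\theta/2,\theta/2]$, and put $f=\tilde u-\int g\tilde u$. Then $|f|\le\theta$ and $\int gf=0$. We have
\[
|\tilde u-u|\le\min\{2u^2/\theta,\;4|u|^3/\theta^2\},\qquad\Big|\int gu\Big|=|\mm_0+c_n\mm_0^2|\le2t/r^2.
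\]
With Lemma~\ref{lem:herm}, this gives the two stated bounds on $f$, and also $\|f-u\|_{L^{4/3}(g)}\le C\eta$.

Consider the state $\tilde\sigma=\tau+A\le2\tau$. Since $\|(\lambda+\lambda_0)*\tau_2\|_1=\|(2\lambda-\lambda_1)*\tau_2\|_1\le C$, the last three terms of~\eqref{eq:decomp} have trace norm at most $C(t/r^2+\eps^3)$. Hence $\|\sigma-\tilde\sigma\|_1\le C\eta$. Both states have mean photon number at most $Cm$, so~\eqref{eq:winter} gives
\[
|S(\sigma)-S(\tilde\sigma)|\le Cm\,\eta\log(1/\eta).
\]

The states $\sigma$ and $\tau$ have the same second moments. Therefore
\[
D(\sigma\|\tau)-D(\tilde\sigma\|\tau)=S(\tilde\sigma)-S(\sigma)-\tr(AH_\beta).
\]
Here $\tr(AH_\beta)=\int gfQ$ with $Q(y)=\sum_j\beta_j|y_j|^2$. Since $\|Q\|_{L^4(g)}\le Cm$, H\"older's inequality gives $|\int g(f-u)Q|\le Cm\eta$. For a compactly supported signed measure $\mu$,
\[
\int(\mu*g_k)Q=\mu(\mathbb C^m)\int g_kQ+\int Q\,\dd\mu.
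\]
Taking $\mu=\lambda_0$ and $\mu=\lambda_0*\lambda_0$, and using~\eqref{eq:low}, we get $|\int guQ|\le Cmt$. Lemma~\ref{lem:quad}(ii), applied to $D(\tilde\sigma\|\tau)$, completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BE}}\label{sub:BE}

Put $\delta=\sqrt{mM_4/n}$. We must show that $D(\sigma\|\tau)\le Cm\delta^2$. We always have $D(\sigma\|\tau)=S(\tau)-S(\sigma)\le Cm$, so we may assume that $\delta$ is smaller than a suitable constant.

Since $M_3^2\le M_2M_4\le CmM_4$, Lemma~\ref{lem:tails} gives
\[
\eps\le C\delta,\qquad|\mm_3|\le C\delta,\qquad\int|h|^4\,\dd|\lambda|\le5\delta^2.
\]
Choose $r^2=b^{-2}\log(1/\delta)$ and $\theta=1/2$. Then $t\le5\delta^2/r^2$, and~\eqref{eq:s} with $\kappa=4$ gives $s\le C\delta$. So Proposition~\ref{prop:ent} applies with $\eta=C\delta^2/\log(1/\delta)$, for which $\eta\log(1/\eta)\le C\delta^2$. Together with Lemma~\ref{lem:quad}(i), it gives $D(\sigma\|\tau)\le Cs^2+Cm\delta^2\le Cm\delta^2$.\qed

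\subsection{Proof of Theorem~\ref{thm:iff}}\label{sub:iff}

From here on $\rho$ is fixed, constants may depend on it, and $n$ is large.

\paragraph{Sufficiency in (i).} By Lemma~\ref{lem:tails}, $\PP(|\xi|^2>x)=\cO(x^{-1-\alpha}(\log x)^\alpha)$. Hence
\begin{equation}\label{eq:tail}
\E\big[|\xi|^2;\,|\xi|^2>x\big]=\cO\Big(\Big(\frac{\log x}x\Big)^\alpha\Big),\qquad\int|h|^\kappa\,\dd|\lambda|=\cO(n^{1-\kappa/2})\quad(2\le\kappa<2+2\alpha).
\end{equation}
Taking $\kappa=2+\alpha$ shows that $\eps=\cO(n^{-\alpha/2})$. Choose $r^2=\alpha\log n/(8b^2)$. The first bound in~\eqref{eq:tail}, at $x=nr^2$, gives $t=\cO(n^{-\alpha})$; the contribution of $\zeta$ is negligible. Then~\eqref{eq:s} with $\kappa=2+3\alpha/2$ gives $s'=\cO(n^{-5\alpha/8})$.

If $\alpha=1$, then $|\mm_3|=\cO(n^{-1/2})$ by~\eqref{eq:tail}. If $\alpha<1$, take $\kappa=\min\{3,2+3\alpha/2\}>2+\alpha$ to get $|\mm_3|\le r\int|h|^\kappa\dd|\lambda|=o(n^{-\alpha/2})$. In both cases,
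\begin{equation}\label{eq:orders}
\eps=\cO(n^{-\alpha/2}),\qquad s=\cO(n^{-\alpha/2}),\qquad t=\cO(n^{-\alpha}).
\end{equation}
Proposition~\ref{prop:ent} with $\theta=1/2$ and $\eta=Cn^{-\alpha}/\log n$ now gives $D(\sigma\|\tau)=\cO(n^{-\alpha})$.

\paragraph{Necessity in (i).} Let $y_n=C\sqrt{\log n}$, with $C$ so large that $\PP(|\zeta|>y_n)\le n^{-4}$. Put $p_n=\PP(|S_n|>y_n)$. Data processing under the corresponding binary measurement gives
\[
D(\sigma\|\tau)\ge p_n\log(n^4p_n)+(1-p_n)\log(1-p_n)\ge p_n\big(\log(n^4p_n)-1\big).
\]
Therefore $p_n\le n^{-2}+D(\sigma\|\tau)/(2\log n-1)$.

Let $q_n=\PP(|\xi|>2y_n\sqrt n)$, and consider the events
\[
B_i=\big\{|\xi_i|>2y_n\sqrt n\ \text{ and }\ |S_n-\xi_i/\sqrt n|\le y_n\big\},\qquad1\le i\le n.
\]
Each of them implies $|S_n|>y_n$. By independence and Chebyshev's inequality, $\PP(B_i)\ge q_n/2$ and $nq_n\le1/2$ for large $n$. Also $\PP(B_i\cap B_j)\le q_n^2$ for $i\ne j$. Bonferroni's inequality gives $p_n\ge nq_n/2-n^2q_n^2/2\ge nq_n/4$. With $x_n=4ny_n^2$, we conclude that
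\begin{equation}\label{eq:nec}
\PP(|\xi|^2>x_n)\le\frac4{n^3}+\frac{4D(\sigma\|\tau)}{n(2\log n-1)}.
\end{equation}
Now $x_n$ is a constant multiple of $n\log n$. If $D(\sigma\|\tau)=\cO(n^{-\alpha})$, the right side is therefore $\cO(x_n^{-1-\alpha}(\log x_n)^\alpha)$. Since $x_{n+1}/x_n\to1$, monotonicity extends this bound to all large $x$. Lemma~\ref{lem:tails}(iii) finishes the argument.

\paragraph{Proof of (ii).} Use the same $r$ as above, with $\alpha=1$. The stronger hypothesis gives $t=o(1/n)$. Take $\theta=n^{-1/8}$ and $\eta=t/r^2+Cn^{-5/4}$. Then $\eta\log(1/\eta)=o(1/n)$, and Proposition~\ref{prop:ent} yields
\[
nD(\sigma\|\tau)=\tfrac12\big\|\Gamma(\sqrt n\,gf)\big\|_\tau^2+o(1).
\]
By the same proposition and Lemma~\ref{lem:herm}, $\|f-u_*\|_{L^2(g)}=\cO(n^{-5/8})$. The third moment of $\xi$ is finite, so $\sqrt n\,\mm_3\to\E\xi^{\otimes3}$. By~\eqref{eq:gk} and dominated convergence, $\sqrt n\,u_*$ converges in $L^2(g)$ to $-\frac16\langle\E\xi^{\otimes3},\nabla^3\rangle g/g$. Lemma~\ref{lem:quad}(i) now gives
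\begin{equation}\label{eq:Theta}
nD(\sigma\|\tau)\to\tfrac12\|\Theta\|_\tau^2,\qquad\Theta=\tfrac16\,\E\,\partial_\xi^3\tau.
\end{equation}
Appendix~\ref{app:const} shows that this limit equals $K(\rho)$.\qed

\subsection{Examples}

The state $(\ket0+\ket3)/\sqrt2$ is used in~\cite{BDLR,BM} to show that the rates are optimal. It has $N=3/2$, $|\tr(\rho\ac^3)|^2=3/2$ and $\tr(\rho\,\ac^\dagger\ac^2)=0$. Theorem~\ref{thm:iff}(ii) gives
\[
nD(\rho^{\boxplus n}\|\rho_G)\to\frac3{49}\log\frac53.
\]

Next let $\rho=\sum_{k\ge2}p_k\proj k$ with $p_k\propto k^{-3}(\log k)^d$ and $d\ge0$. All moments of order less than $4$ are finite, $M_4=\infty$, and $F_\rho(x)$ is of order $x^{-2}(\log x)^d$. So the rate $\cO(1/n)$ holds exactly when $d\le1$. For $d=1$ we have $K(\rho)=0$, while~\eqref{eq:nec} shows that $nD(\sigma\|\tau)$ does not tend to zero. Thus $o$ cannot be replaced by $\cO$ in Theorem~\ref{thm:iff}(ii).

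\section{Convergence rate for SLD Fisher information distance}\label{sec:fisher}

Let $\nu_j=2N_j+1$, and define
\[
L_jT=[\ac_j,T]+\frac1{\nu_j}\{\ac_j,T\}=\frac2{\nu_j}\big((N_j+1)\ac_jT-N_jT\ac_j\big).
\]
Let $x_k$ be the eigenvalues of $\sigma$, and put $w_{kl}=x_k+x_l$. In an eigenbasis of $\sigma$, the SLD Fisher information distance of~\cite[Section 4.1]{BM} is
\[
J(\sigma)=\sum_{j=1}^mJ_j(\sigma),\qquad J_j(\sigma)=\sum_{k,l}\frac{2\,|(L_j\sigma)_{kl}|^2}{w_{kl}}.
\]
Here and below, sums run over pairs with $w_{kl}>0$. For such pairs the matrix element $(\ac_j)_{kl}$ is defined, because $\sigma$ has finite energy.

\begin{theorem}\label{thm:fisher}
Let $\rho$ be in standard form. Then $J(\rho^{\boxplus n})=\cO(1/n)$ if and only if $F_\rho(x)=\cO(x^{-2}\log x)$. In particular, a finite fourth moment suffices.
\end{theorem}

\begin{proof}
The log-Sobolev inequality of~\cite{BRK}, in the form given in~\cite[Section 4.2]{BM}, states that $D(\sigma\|\tau)\le CJ(\sigma)$ with $C$ depending only on $\tau$. So necessity follows from Theorem~\ref{thm:iff}.

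For sufficiency, choose $r$ as in Subsection~\ref{sub:iff} with $\alpha=1$, so that~\eqref{eq:tail} and~\eqref{eq:orders} hold. Fix $j$ and drop it from the notation.

\medskip\noindent\emph{Step 1: an energy tail bound.} Let $E=n^{1/(4m+4)}$. We claim that
\begin{equation}\label{eq:energy}
\tr\big(\sigma(H+1)\one_{H>E}\big)=\cO(1/n).
\end{equation}
Write $\xi=\xi'+\xi''$, where $\xi'$ is $\xi\one_{|\xi|^2\le n\log n}$ minus its mean. Split $S_n=S'+S''$ accordingly. By~\eqref{eq:tail}, $\E|S''|^2=\cO(1/n)$. For every fixed $\kappa\ge2$, Rosenthal's inequality~\cite{Ros} gives
\[
\E|S'|^\kappa\le C_\kappa\big(1+n^{1-\kappa/2}\E|\xi'|^\kappa\big)=\cO\big((\log n)^{\kappa/2}\big).
\]
Moreover,
\[
|S_n|^2\one_{|S_n|^2>E/2}\le4|S''|^2+4|S'|^2\one_{|S'|^2>E/8}.
\]
Markov's inequality with large $\kappa$, and Lemma~\ref{lem:tails}(ii) applied to $\sigma$, prove~\eqref{eq:energy}.

\medskip\noindent\emph{Step 2: a regularized score operator.} Let $\delta=n^{-5/4}$, and define $X$ by
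\[
X_{kl}=\frac{2(L\sigma)_{kl}}{w_{kl}+\delta},
\]
with $X_{kl}=0$ if $w_{kl}=0$. Put $\Delta=\sum_{k,l}|\ac_{kl}|^2\min\{w_{kl},\delta\}$. The operator $\min\{\sigma,\delta\}$ is bounded above by both $\sigma$ and $\delta$. Evaluating the trace in the Fock basis, we get
\[
\Delta\le2\,\tr\big(\min\{\sigma,\delta\}(H+1)\big)\le C\delta E^{m+1}+2\,\tr\big(\sigma(H+1)\one_{H>E}\big)=\cO(1/n).
\]
Since $|(L\sigma)_{kl}|\le2w_{kl}|\ac_{kl}|$, termwise comparison gives
\[
J_j(\sigma)\le\tr(X^\dagger L\sigma)+8\Delta,\qquad\delta\|X\|_2^2\le16\Delta,\qquad\|X\|_{2,\sigma}^2\le\tr(X^\dagger L\sigma).
\]
Hence $\|X\|_2^2=\cO(n^{1/4})$ and $J_j(\sigma)\le\Phi(\sigma)+\cO(1/n)$, where
\[
\Phi(T)=2\,\mathrm{Re}\,\tr(X^\dagger LT)-\tfrac12\tr\big(T(XX^\dagger+X^\dagger X)\big).
\]
The functional $\Phi$ is real-linear, so we can evaluate it on the terms of~\eqref{eq:decomp} separately.

\medskip\noindent\emph{Step 3: the terms of the expansion.} Let $\lambda_1=\lambda_1^+-\lambda_1^-$ be the Jordan decomposition. Write $\sigma=\tau+\Gamma(gu)+B+W$, where
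\[
B=\lambda_1^+*\tau_1\ge0,\qquad W=-\lambda_1^-*\tau_1+c_n\,\lambda_1*(2\lambda_0+\lambda_1)*\tau_2+R.
\]

We have $\ac\proj y=y_j\proj y$ and $\proj y\ac=(y_j+\partial_{\bar y_j})\proj y$. Integration by parts gives $L\tau=0$ and $L\Gamma(gu)=(2N_j/\nu_j)\Gamma(g\,\partial_{\bar y_j}u)$. Clipping $u$ to $[-1/2,1/2]$ shows that $\tau+\Gamma(gu)$ is an operator that is at least $\tau/2$, plus an error of trace norm at most $Cs^3$. By Lemmas~\ref{lem:herm} and~\ref{lem:quad}(i),
\[
\Phi\big(\tau+\Gamma(gu)\big)\le Cs\|X\|_{2,\tau}-\tfrac12\|X\|_{2,\tau}^2+Cs^3\|X\|_2^2\le Cs^2+\cO(n^{-5/4})=\cO(1/n).
\]

Since $B\ge0$, Cauchy--Schwarz gives $|\tr(X^\dagger LB)|\le C\|X\|_{2,B}\,\tr(B(H+1))^{1/2}$. Therefore
\[
\Phi(B)\le C\,\tr\big(B(H+1)\big)\le Ct=\cO(1/n).
\]

Finally, Appendix~\ref{app:W} shows that $\|W\|_2+\|LW\|_2=\cO(n^{-3/2})$. Hence
\[
\Phi(W)\le2\|X\|_2\|LW\|_2+\|X\|_2^2\|W\|_2=\cO(n^{-5/4}).
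\]
Adding the three estimates and summing over $j$ proves the theorem.
\end{proof}

\section{Final remarks}\label{sec:final}

We have characterized the finite-energy states that attain the optimal rate in trace distance, in relative entropy and in SLD Fisher information distance. The last two classes coincide.

Suppose that the $N_j$ stay in a compact subset of $(0,\infty)$ and that $M_4=\cO(m^2)$. Then the bounds~\eqref{eq:BEs} are small once $n\gg m^3$ and $n\gg m^4$, respectively. We do not claim that these powers of $m$ are optimal. We have also not determined how the constant in Theorem~\ref{thm:BE} behaves as $N_{\min}\to0$.

Proposition~\ref{prop:berg} stops at second order. It is natural to ask whether further terms lead to a full expansion of the relative entropy in powers of $1/n$, as in~\cite{BCG}. It would also be interesting to find the limit of $nJ(\rho^{\boxplus n})$ and a version of Theorem~\ref{thm:fisher} valid for every $n$.

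\appendix

\section{The limiting constant}\label{app:const}

We compute the limit in~\eqref{eq:Theta}. Define operators $\Theta_{pq}$ by the expansion
\[
\tau^h:=D_h\tau D_h^\dagger=\sum_{p,q}\frac{h^p\bar h^q}{p!\,q!}\,\Theta_{pq}.
\]
The corresponding series for $g(\cdot-h)/g$ converges in $L^2(g)$. By~\eqref{eq:gns}, this series therefore converges for the inner product $(A,B)=\tr(A^\dagger\tau^{-1}B)$. Taking the cubic terms gives
\[
\Theta=\sum_{|p|+|q|=3}\frac{\E[\xi^p\bar\xi^q]}{p!\,q!}\,\Theta_{pq}.
\]
The expectation $\E[\xi^p\bar\xi^q]$ is the anti-normally ordered moment of $\rho$. Reordering a cubic monomial produces only linear terms, which have mean zero. Hence $\E[\xi^p\bar\xi^q]=\tr(\rho(\ac^\dagger)^q\ac^p)$.

We have $\tau^{-1}\ac_j^\dagger\tau=e^{\beta_j}\ac_j^\dagger$ and $\tau^{-1}\ac_j\tau=e^{-\beta_j}\ac_j$. The Baker--Campbell--Hausdorff formula then shows that $\tau^{-1}\tau^w$ is a scalar multiple of
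\[
\exp\sum_j\Big(\frac{w_j\ac_j^\dagger}{N_j}+\frac{\bar w_j\ac_j}{N_j+1}\Big).
\]
Its expectation in $\tau$ is $\tr\,\tau^w=1$. Passing from $\tau$ to $\tau^h$ shifts $\ac_j$ by $h_j$, so
\[
(\tau^h,\tau^w)=\exp\sum_j\Big(\frac{\bar h_jw_j}{N_j}+\frac{h_j\bar w_j}{N_j+1}\Big).
\]
Comparing coefficients, the $\Theta_{pq}$ are orthogonal and $(\Theta_{pq},\Theta_{pq})=p!\,q!/\big(N^p(N+1)^q\big)$.

By phase covariance, $\langle k|\Theta_{pq}|l\rangle=0$ unless $k-l=p-q$. For such $k$ and $l$,
\[
\Lambda(\tau(k),\tau(l))=\tau(k)\,\Lambda\Big(1,\frac{(N+1)^pN^q}{N^p(N+1)^q}\Big),
\]
and the last factor depends only on $p-q$. So the $\Theta_{pq}$ are also orthogonal for $\|\cdot\|_\tau$, with
\[
\|\Theta_{pq}\|_\tau^2=\frac{p!\,q!}{\Lambda\big(N^p(N+1)^q,\,(N+1)^pN^q\big)}.
\]
This gives $\frac12\|\Theta\|_\tau^2=K(\rho)$.

\section{Details of the proof of Theorem~\ref{thm:fisher}}\label{app:W}

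We show that $\|W\|_2+\|LW\|_2=\cO(n^{-3/2})$, treating $W-R$ and $R$ separately.

For a signed measure or a function, let $\|\mu\|_*=\int(1+|y|)\,\dd|\mu|$. This norm is submultiplicative under convolution. Since $\|\ac\ket y\|$ and $\|\ac^\dagger\ket y\|$ are at most $1+|y|$, we have
\[
\|\Gamma(f)\|_1+\|L\Gamma(f)\|_1\le C\|f\|_*.
\]
The measure $\lambda_1^-$ is dominated by $n\,\mathrm{Law}(\zeta/\sqrt n)$ restricted to $\{|h|>1\}$, so $\|\lambda_1^-\|_*$ is exponentially small. Also $\|\lambda_1\|_*\le2t$. By~\eqref{eq:herm} and Cauchy--Schwarz, $\|\lambda_0*g_2\|_*\le Cs$. Hence
\[
\|W-R\|_1+\|L(W-R)\|_1\le C\|\lambda_1^-\|_*+Ct(s+t)=\cO(n^{-3/2}).
\]

For $R$, we already know that $\|R\|_2\le\|R\|_1=\cO(n^{-3/2})$. To bound $LR$, we use
\begin{equation}\label{eq:comm}
\chi_{[\ac_j,T]}=-z_j\chi_T,\qquad\chi_{\{\ac_j,T\}}=-2\,\partial_{\bar z_j}\chi_T.
\end{equation}
By Plancherel's identity, it suffices to show that $|z||\chi_R|+|\nabla\chi_R|$ has $L^2$ norm $\cO(n^{-3/2})$.

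The vector $\xi$ has a finite third moment. By~\eqref{eq:het}, $\chi_\rho$ is three times continuously differentiable, and it agrees with $\chi_\tau$ to second order at the origin. Thus, for small $c>0$ and $|z|\le c\sqrt n$,
\begin{gather*}
|\varphi-\psi|\le C|z|^3n^{-3/2},\qquad|\nabla(\varphi-\psi)|\le C|z|^2n^{-3/2},\\
|\nabla\varphi|+|\nabla\psi|\le C|z|/n,\qquad\max\{|\varphi|,|\psi|\}\le e^{-c|z|^2/n}.
\end{gather*}
On this region, the last expression in~\eqref{eq:chiR} gives
\[
|z||\chi_R|+|\nabla\chi_R|\le Cn^{-3/2}\big(|z|^8+|z|^{10}\big)e^{-c|z|^2/2}.
\]

Now let $|z|>c\sqrt n$. The characteristic function of a quantum state is bounded away from $1$ in modulus outside any neighborhood of the origin~\cite{BDLR}. So $\max\{|\varphi|,|\psi|\}\le1-c'$ for some $c'>0$. By~\eqref{eq:comm} and finiteness of the energy, $|z|(|\varphi|+|\psi|)\le C\sqrt n$ and $|\nabla\varphi|+|\nabla\psi|\le C$. The middle expression in~\eqref{eq:chiR} then gives
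\[
|z||\chi_R|+|\nabla\chi_R|\le Cn^3(1-c')^{n-2}\big(|\varphi|+|\psi|\big).
\]
Since $\int(|\varphi|^2+|\psi|^2)\le2\pi^mn^m$, the contribution of this region is exponentially small. This proves the claim.

\end{document}
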